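\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Centers of Mass and the Necessity of Parity]{On the Centers of Mass of Isolated Systems and the Necessity of the Parity Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang proved that the center of mass defined by the Einstein tensor equals the Corvino--Schoen center under the Regge--Teitelboim parity condition. We find, in every dimension and at every decay rate, the parity condition that is necessary and sufficient for this equality to hold in all smooth asymptotically flat charts with a given antipodal map. We also characterize the metrics for which these two centers and the Huisken--Yau center exist and agree in all such charts. The main tool is a nondegeneracy theorem, which recovers the odd part of the metric from the variation of the flux integrals under changes of coordinates.
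\end{abstract}
\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth, complete, connected Riemannian manifold of dimension $n\ge3$, and let $\{x\}$ be a chart that identifies the complement of a compact set with the complement of a ball in $\R^n$. We write $w=O_l(|x|^{-a})$ if $|\partial^Jw|\le C_J|x|^{-a-|J|}$ for $|J|\le l$, where $l=\infty$ is allowed. The chart is \emph{asymptotically flat (AF) of order $\tau$ and class $C^l$} if
\[
 h=g-\delta=O_l(|x|^{-\tau}),\qquad \tau>\frac{n-2}{2}.
\]
Throughout, the scalar curvature $R_g$ is integrable and the ADM mass
\[
 m=\lim_{r\to\infty}m(r),\qquad m(r)=\frac1{c_n}\int_{|x|=r}(h_{ij,i}-h_{ii,j})\nu_0^j\,d\sigma_0,
\]
is nonzero. Here $c_n=2(n-1)|S^{n-1}|$, and the subscript $0$ refers to the Euclidean metric. The mass does not depend on the chart \cite{Ba,Ch}.

There are three classical notions of center of mass. Let $G=Ric-\frac12R_g\,g$ and $Y_{(\alpha)}=(|x|^2\delta^{\alpha i}-2x^\alpha x^i)\partial_i$. The intrinsic center $C_I$ of Schoen and Huang \cite{H1} and the Hamiltonian, or Corvino--Schoen, center $C_{CS}$ \cite{RT,BO,CS} are the limits as $r\to\infty$, when they exist, of
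\begin{align}
 C_I^\alpha(r)&=\frac1{(n-2)c_nm}\int_{|x|=r}G(Y_{(\alpha)},\nu_g)\,d\sigma_g,\label{CI}\\
 C_{CS}^\alpha(r)&=\frac1{c_nm}\int_{|x|=r}\Big[x^\alpha(h_{ij,i}-h_{ii,j})\nu_0^j-h_{i\alpha}\nu_0^i+h_{ii}\nu_0^\alpha\Big]d\sigma_0.\label{CS}
\end{align}
If the chart is of class $C^3$ and $R_g=o(|x|^{-n})$, the end is foliated by spheres $\Sigma_r$ such that
\begin{equation}\label{CMC}
 \Sigma_r\text{ has constant mean curvature }\tfrac{n-1}{r},\qquad r^{-1}\Sigma_r\to S^{n-1}\text{ in }C^2 .
\end{equation}
In this generality the foliation is due to Eichmair and Koerber \cite[Theorem 9 and Section 2]{EK}, following \cite{HY,Ye,H2,Ne}. We use no property of it other than \eqref{CMC}. The Huisken--Yau center $C_{HY}$ is the limit of
\[
 C_{HY}(r)=\int_{\Sigma_r}x\,d\sigma_0\Big/\int_{\Sigma_r}d\sigma_0 .
\]

Put $g^{odd}_{ij}(x)=\frac12\big(g_{ij}(x)-g_{ij}(-x)\big)$. The Regge--Teitelboim (RT) condition on the metric is $g^{odd}=O_l(|x|^{-1-\tau})$. For $n=3$, Huang \cite{H1} proved that $C_I=C_{CS}$ for vacuum RT data, and that $C_I=C_{HY}$ when the data are also asymptotically Schwarzschild. The conformally flat case is due to Corvino and Wu \cite{CW}. Miao and Tam \cite{MT} and Herzlich \cite{He} proved the first equality in all dimensions. The hypotheses in \cite{MT} are $h=o_2(|x|^{1-n/2})$ and $g^{odd}=o_2(|x|^{-n/2})$. The equality with $C_{HY}$ was extended to all RT data in \cite{H2,EK}. In the other direction, particular metrics are known for which the centers diverge or take unphysical values \cite{CN,CT,CHWY}; see the survey \cite{CM}.

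Such examples do not tell us for which metrics the equivalence holds. The purpose of this paper is to answer that question. We must first say in which charts the equivalence is required. The notion of parity depends on a chart only through its antipodal map, and we allow the changes of coordinates that preserve this map. Let $\{x\}$ be AF of order $\tau$ and class $C^\infty$. We call $\{y\}$ a \emph{compatible chart of order $\tau'$}, where $\frac{n-2}2<\tau'\le\tau$, if
\[
 x=F(y)=y+\xi(y),\qquad \xi(-y)=-\xi(y),\qquad \xi=O_\infty(|y|^{1-\tau'}).
\]
Such a chart is AF of order $\tau'$. No symmetry of $g$ is involved in this definition.

Two parity conditions will appear. We say that $g$ satisfies $(P_\gamma)$ if, as $r\to\infty$,
\begin{equation}\tag{$P_\gamma$}
 r^\gamma g^{odd}(r\theta)\to0\quad\text{and}\quad r^{\gamma+1}(\partial_rg^{odd})(r\theta)\big|_{T_\theta S^{n-1}}\to0
\end{equation}
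in the sense of distributions in $\theta\in S^{n-1}$. Here $g^{odd}$ is regarded as a matrix-valued function, and in the second limit the bilinear form is restricted to the tangent space. The other condition is
\begin{equation}\label{RT*}
 g^{odd}=O(|x|^{-\gamma})\quad\text{for every }\gamma<n/2.
\end{equation}
It is weaker than the RT condition, because $1+\tau>n/2$.

\begin{THM}\label{T1}
Let $\{x\}$ be AF of order $\tau$ and class $C^\infty$.
\begin{enumerate}
\item Let $\gamma\ge\tau$. Then $C_I(r)-C_{CS}(r)=o(r^{n-1-\tau-\gamma})$ in every compatible chart of order $\tau$ if and only if $(P_\gamma)$ holds. In particular, for $\tau\le\frac{n-1}2$, the difference tends to zero in all these charts if and only if $(P_{n-1-\tau})$ holds.
\item $C_I(r)-C_{CS}(r)\to0$ in every compatible chart, of any order, if and only if \eqref{RT*} holds. If \eqref{RT*} fails, the difference is unbounded in some compatible chart.
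\end{enumerate}
\end{THM}

Thus \emph{every} metric that violates the parity condition is a counterexample to the equivalence, in a chart with the same antipodal map. The next theorem includes the Huisken--Yau center and the existence of the limits. Fix a large $R_0$ and put
\[
 \mathcal M(r)=\int_{R_0\le|x|\le r}x\,R_g\,d\mathrm{vol}_g .
\]

\begin{THM}\label{T2}
Let $\{x\}$ be AF of class $C^\infty$, and let $R_g=o(|x|^{-n})$. The following are equivalent.
\begin{enumerate}
\item[(a)] Condition \eqref{RT*} holds and $\mathcal M(r)$ converges.
\item[(b)] In every compatible chart $C_I$, $C_{CS}$ and $C_{HY}$ exist and are equal, and their value does not depend on that chart.
\item[(c)] $C_{CS}$ exists in every compatible chart.
\end{enumerate}
If $n=3$ and the chart $\{x\}$ is harmonic, they are also equivalent to:
\begin{enumerate}
\item[(d)] $C_I$ exists in every compatible chart.
\end{enumerate}
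\end{THM}

Away from the endpoint, sufficiency needs few derivatives, and the antipodal map can be replaced by other symmetries.

\begin{THM}\label{T3}
Let $\{x\}$ be AF of order $\tau$ and class $C^l$, and let $\cG\subset O(n)$ be a closed subgroup that fixes no nonzero vector. Assume that
\[
 A^*g-g=O_l(|x|^{-\gamma})\ \text{ uniformly in }A\in\cG,\qquad \tau+\gamma>n-1.
\]
\begin{enumerate}
\item If $l=1$, then $C_I(r)-C_{CS}(r)=O(r^{n-1-\tau-\gamma})$.
\item If $l=2$, then $c_nm\,C_{CS}(r)-\mathcal M(r)$ converges.
\item If $l=2$, the chart is of class $C^3$, and $R_g=o(|x|^{-n})$, then
\[
 |C_{HY}(r)-C_{CS}(r)|\le Cr^{n-1-\tau-\gamma}+o(1)\min\{|C_{HY}(r)|,|C_{CS}(r)|\}.
\]
\end{enumerate}
In case \textup{(3)}, if one of the three centers exists, then all exist and agree.
\end{THM}

For vacuum RT data, the constraint $R_g=|K|^2-(\tr K)^2$ gives $R_g=o(|x|^{-n})$ and the convergence of $\mathcal M(r)$. So the case $\cG=\{\pm I\}$, $\gamma=1+\tau$ recovers the equalities of \cite{H1}. If $\tau>\frac{n-1}2$ we may take $\gamma=\tau$, and no symmetry is needed. The inequality $\tau+\gamma>n-1$ was used by Chru\'sciel and Delay \cite{CD} as a sufficient condition for the convergence of $C_{CS}$.

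For $n=3$, it is stated in \cite[Theorem 6.3]{Ne} that $C_{HY}$ exists if and only if $C_{CS}$ does, with the same value, under the weak RT condition $\tau=\frac12+\varepsilon$, $\gamma=1+\varepsilon$; see also \cite{CG} and \cite[Remark 11]{EK}. Proposition \ref{Example} shows that this statement fails for $\varepsilon\le\frac14$. Theorem \ref{T3} gives it for $\varepsilon>\frac14$ in charts of class $C^3$.

The quantifier over charts cannot be removed from Theorem \ref{T1}. A metric invariant under the rotation group of a tetrahedron has $C_I(r)=C_{CS}(r)=0$, whatever the decay of $g^{odd}$. For the equality $C_I=C_{HY}$ taken alone, we obtain a converse only in the setting of (d), where the harmonic gauge cannot be dropped.

The paper is organized as follows. Section 2 proves the nondegeneracy theorem, which is a statement about linear equations. Section 3 applies it to the nonlinear flux integrals. Section 4 proves Theorem \ref{T1} and the first two parts of Theorem \ref{T3}. Section 5 treats the Huisken--Yau center and completes the proofs.

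\section{The Nondegeneracy Theorem}

Let $S$ be the unit sphere, $\omega$ its metric, $N=n-1$, and $\Omega=\{\frac12\le|x|\le2\}$. For a metric $g$ on $\Omega$, let $\cI(g),\cU(g)\in\R^n$ be the integrals in \eqref{CI} and \eqref{CS} with $r=1$, without the constants in front. Put
\[
 \cD=\cI-(n-2)\,\cU .
\]
The functional $\cU$ is linear in $h$ and vanishes for $h=\delta$, so we also apply it to symmetric tensors. Each $\Phi\in\{\cI,\cU,\cD\}$ satisfies
\begin{equation}\label{equiv}
 \Phi(A^*g)=A^{-1}\Phi(g),\qquad A\in O(n).
\end{equation}
We rescale symmetric tensors by $(k_r)_{ij}(x)=k_{ij}(rx)$ and vector fields by $\xi_r(x)=r^{-1}\xi(rx)$. Then
\begin{equation}\label{scale}
 C_I(r)=\frac{r^{n-1}\cI(g_r)}{(n-2)c_nm},\qquad C_{CS}(r)=\frac{r^{n-1}\cU(g_r)}{c_nm}.
\end{equation}

We use the coordinates $x=e^t\theta$, $\theta\in S$. A dot denotes $\partial_t$, and $\nabla,\dv,\tr,\Delta$ refer to $(S,\omega)$. Write a symmetric tensor $k$ and its linearized Einstein tensor at $\delta$ as
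\begin{align*}
 k&=e^{2t}\big(u\,dt^2+b\otimes dt+dt\otimes b+s\big),\qquad \psi=\tr s,\\
 G'(k)&=\rho\,dt^2+j\otimes dt+dt\otimes j+T .
\end{align*}
Rescaling by $r$ translates $u,b,s,\rho,j,T$ by $\log r$ in $t$. For $k=g^{odd}$, condition $(P_\gamma)$ says that $e^{\gamma t}(u,b,s,\dot s)\to0$ as distributions on $S$.

If a metric has lapse $\ell$, shift $\beta$ and induced metrics $q(t)$ on the spheres, their second fundamental form is $(\dot q-L_\beta q)/2\ell$. So the linearizations of the shape operator and the mean curvature of $S$ in the direction $k$ are
\[
 \Pi=\tfrac12(\dot s-u\omega-L_b\omega),\qquad \Lambda=\Lambda(k)=\tr\Pi=\tfrac12\dot\psi-\tfrac N2u-\dv b .
\]
The linearized Gauss and Codazzi equations are
\begin{equation}\label{GC}
 \rho=\tfrac12\big(\Delta\psi+(N-1)\psi-\dv\dv s\big)+(N-1)\Lambda,\qquad j=\dv\Pi-\nabla\Lambda .
\end{equation}
When treating the component $\Phi^\alpha$ we write $V=V_\alpha=\theta^\alpha$ and $Z=Z_\alpha=\nabla V$. Then
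\[
 \nabla^2V=-V\omega,\qquad Y_{(\alpha)}=e^t(Z-V\partial_t).
\]
Integrating \eqref{GC} by parts gives
\begin{equation}\label{moments}
 \int_SV\rho=(N-1)\int_SV\Lambda=-\int_Sj(Z).
\end{equation}

We denote by $\Phi'$ and $\Phi''$ the first two derivatives of $\Phi$ at $\delta$. The linear identities in part (2) of the next lemma are known; compare \cite{H1,MT,He}.

\begin{lemma}\label{Basic}
\begin{enumerate}
\item $\cI$, $\cU$ and $\cD$ extend to smooth maps, with bounded derivatives, on a neighborhood of $\delta$ in $C^1(\Omega)$.
\item $\cU(k)=-2\int_S\theta\,\Lambda(k)$, $\cD(\delta)=0$, and $\cD'=0$.
\item There is a linear differential operator $\mathcal P$ with smooth coefficients such that $\cD''(e,k)=\int_S\langle\mathcal Pe,(u,b,s,\dot s)\rangle$ for smooth $e$ and $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $G(Y,\nu_g)\,d\sigma_g=\sqrt{\det g}\,G^i_jY^j\theta_i\,d\sigma_0$ and $G^i_j=-\frac14\delta^{iab}_{jcd}R^{cd}{}_{ab}$. Hence second derivatives of $g$ occur only in the term
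\[
 -\tfrac12\sqrt{\det g}\;Y^jg^{de}\,\delta^{iab}_{jcd}\,\theta_i\partial_a\Gamma^c_{be}.
\]
By antisymmetry, $\theta_i\partial_a$ may be replaced by $\frac12(\theta_i\partial_a-\theta_a\partial_i)$, which is a Killing field of $S$. After an integration by parts, $\cI(g)$ is the integral over $S$ of a smooth function of $(\theta,g,\partial g)$. The claim for $\cU$ is clear.

(2) On $S$ we have $k_{ij,i}\theta^j=\dot u+Nu+\dv b-\psi$, $k_{ii}=u+\psi$ and $k_{i\alpha}\theta^i=Vu+b(Z)$. Therefore
\[
 \cU^\alpha(k)=\int_SV(Nu+2\dv b-\dot\psi)=-2\int_SV\Lambda .
\]
By \eqref{moments}, $(\cI^\alpha)'(k)=\int_S(j(Z)-V\rho)=(n-2)\,\cU^\alpha(k)$.

(3) By the Gauss and Codazzi equations, $G(\cdot,\nu_g)$ on $S$ is determined by $\ell,\beta,q,\dot q$ and their tangential derivatives. So the integrand of $\cI(\delta+k)$ involves only $u,b,s,\dot s$ and their tangential derivatives. Differentiate twice and integrate by parts on $S$.
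\end{proof}

The leading effect of a change of coordinates is described by the bilinear form
\[
 B_\Phi(\xi,k)=\frac{\partial^2}{\partial\varepsilon\,\partial\varepsilon'}\Big|_{0}\Phi\big((\mathrm{id}+\varepsilon\xi)^*(\delta+\varepsilon'k)\big)=\Phi'(L_\xi k)+\Phi''(L_\xi\delta,k).
\]

\begin{lemma}\label{Bilinear}
Let $\xi=f\partial_t+X$ with $X$ tangent to the spheres. Then
\[
 B^\alpha_\Phi(\xi,k)=\int_S V\dot f\,\Phi_1+V\Phi_2(\dot X)+\Phi_3(X,Z)+V\Phi_4(X)+f\,\Phi_5(Z)+fV\Phi_6 .
\]
The coefficients $\Phi_i$ are $-2U_i$ for $\Phi=\cU$, $I_i$ for $\Phi=\cI$, and
\[
 E_i=I_i+\kappa U_i,\qquad\kappa=2(N-1),
\]
for $\Phi=\cD$, where
\begin{align*}
 U_1&=\tfrac12\dot\psi+\psi-Nu-\dv b, & I_1&=-\rho,\\
 U_2&=\tfrac12\nabla\psi-\dv s-Nb, & I_2&=-j,\\
 (U_3)_{AB}&=-\dot s_{AB}+\nabla_Ab_B-\nabla_Bb_A, & (I_3)_{AB}&=\rho\,\omega_{AB}-\nabla_Bj_A,\\
 U_4&=\tfrac12\nabla\dot\psi-\dv\dot s-\tfrac N2\nabla u+Nb, & I_4&=(N+1)j,\\
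 U_5&=2b-\nabla u, & I_5&=-\nabla\rho-j,\\
 U_6&=\dot\Lambda+\dot\psi, & I_6&=(N-1)\rho-2\tr T .
\end{align*}
\end{lemma}

\begin{proof}
We have $B_\cU^\alpha=-2\int_SV\Lambda(L_\xi k)$. The components of $L_\xi k$ that enter $\Lambda$ are
\begin{align*}
 \tilde u&=f\dot u+2fu+Xu+2\dot fu+2b(\dot X),\\
 \tilde b&=f\dot b+2fb+L_Xb+\dot fb+u\nabla f+s(\dot X,\cdot),\\
 \tilde\psi&=f\dot\psi+2f\psi+X\psi+2\langle s,\nabla X\rangle+2b(\nabla f).
\end{align*}
Substituting them, we find
\begin{align*}
 \Lambda(L_\xi k)={}&\dot fU_1+U_2(\dot X)+\tfrac12X\dot\psi+\langle\dot s,\nabla X\rangle-\tfrac N2Xu-\dv L_Xb\\
 &+f(\dot\Lambda+\dot\psi-Nu)-\dv(2fb+u\nabla f).
\end{align*}
Multiply by $V$ and integrate by parts, using $\dv Z=-NV$ and $(L_Xb)(Z)=(\nabla_Xb)(Z)+b(\nabla_ZX)$. This gives the $U_i$.

Next, $\cI^\alpha(F^*g)=\int_{F(S)}G(F_*Y,\nu_g)\,d\sigma_g$ with $Y=Y_{(\alpha)}$. Its derivative at $g=\delta$ in the direction $k$ is the Euclidean flux of $G'(k)(F_*Y,\cdot)$ through $F(S)$. The tensor $G'(k)$ is divergence free and $Y_{i,j}+Y_{j,i}=-4x^\alpha\delta_{ij}$. So on $S$ the Euclidean divergence of $G'(k)(Y,\cdot)$ is $-2V(\rho+\tr T)$. Differentiating in $F$, we obtain
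\[
 B^\alpha_\cI=\int_SG'(k)([Y,\xi],\partial_t)-2fV(\rho+\tr T).
\]
On $S$,
\[
 [Y,\xi]=\big(Zf-V\dot f+fV+\omega(X,Z)\big)\partial_t+\nabla_ZX+VX-V\dot X-fZ .
\]
Integrating the terms $\rho\,Zf$ and $j(\nabla_ZX)$ by parts gives the $I_i$.
\end{proof}

Tensors and vector fields are called even or odd according to their Cartesian components. Let $\iota(x)=-x$. A symmetric tensor $k$ is odd when $\iota^*k=-k$, and a vector field $\xi$ is odd when $\iota^*\xi=\xi$. Given $\mu>0$, we write $w\approx0$ if $e^{\mu t}w(t)\to0$ as distributions on $S$ when $t\to\infty$. This relation is preserved by differential operators on $S$ with smooth coefficients.

\begin{thm}[Nondegeneracy Theorem]\label{Nondeg}
Let $\mu\ge\tau>\frac{n-2}2$, and let $k=O(|x|^{-\tau})$ be a smooth odd symmetric tensor. Suppose that
\[
 B_\Phi(\xi_r,k_r)=o(r^{-\tau-\mu})\quad\text{for every odd }\xi=O_\infty(|x|^{1-\tau}).
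\]
If $\Phi=\cU$ or $\Phi=\cD$, then $u,b,s,\dot s\approx0$. If $\Phi=\cI$, then $\rho,j\approx0$.
\end{thm}

\begin{proof}
\noindent\textbf{1. The coefficients.} Let $\zeta=f\partial_t+X$ be smooth and independent of $t$. At $t=\log r$ put
\begin{align*}
 M_1&=\int_SV\big(f\Phi_1+\Phi_2(X)\big),\\
 M_0&=\int_S\Phi_3(X,Z)+V\Phi_4(X)+f\big(\Phi_5(Z)+V\Phi_6\big).
\end{align*}
For $\xi=e^{zt}\zeta$, Lemma \ref{Bilinear} gives $B^\alpha_\Phi(\xi_r,k_r)=e^{zt}(M_0+zM_1)$. If $\iota^*\zeta=\zeta$, the hypothesis applies for $z=-\tau$. Taking real and imaginary parts, it also applies for $z=-\tau+\sqrt{-1}$. Hence $M_0$ and $M_1$ are $o(e^{-\mu t})$. If $\iota^*\zeta=-\zeta$, then $M_0=M_1=0$, because $V$ and the $\Phi_i$ change sign under $\iota^*$. So for every $\alpha$,
\[
 V_\alpha\Phi_1,\quad V_\alpha\Phi_2,\quad \Phi_3(\cdot,Z_\alpha)+V_\alpha\Phi_4,\quad \Phi_5(Z_\alpha)+V_\alpha\Phi_6\quad\approx0 .
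\]
Multiply by $V_\alpha$ or by $Z_\alpha$ and sum over $\alpha$. Since $\sum V_\alpha^2=1$, $\sum V_\alpha Z_\alpha=0$ and $\sum Z_\alpha\otimes Z_\alpha=\omega^{-1}$, we get $\Phi_i\approx0$ for all $i$. This proves the claim for $\cI$.

\smallskip
\noindent\textbf{2. The case $\Phi=\cU$.} The symmetric part of $U_3\approx0$ gives $\dot s\approx0$. Since $s\to0$, integration from infinity gives $s\approx0$. Then $U_2\approx0$ gives $b\approx0$, and $U_1\approx0$ gives $u\approx0$.

\smallskip
\noindent\textbf{3. The case $\Phi=\cD$.} It suffices to show that $\rho,j\approx0$. Then $U_1,U_2,U_3\approx0$, and Step 2 applies. Substituting $\dot s=2\Pi+u\omega+L_b\omega$, we have
\[
 (E_3)_{AB}=(\rho-\kappa u)\,\omega_{AB}-2\kappa\Pi_{AB}-\nabla_B(j+2\kappa b)_A .
\]
The Codazzi equation in \eqref{GC} and $Ric_\omega=(N-1)\omega$ give
\[
 \nabla^A(E_3)_{AB}-\nabla_B\tr E_3=-(N-1)\big(\nabla\rho+5j+\kappa U_5\big)_B .
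\]
So $\nabla\rho+5j+\kappa U_5\approx0$, while $E_5\approx0$ says that $\kappa U_5\approx\nabla\rho+j$. Together with the symmetric part of $E_3\approx0$, these relations yield
\begin{equation}\label{three}
 j\approx-\tfrac13\nabla\rho,\qquad \kappa U_5\approx\tfrac23\nabla\rho,\qquad \kappa\dot s\approx\rho\,\omega+\tfrac13\nabla^2\rho .
\end{equation}
Now $E_4=(N+1)j+\kappa(\frac12\nabla\dot\psi-\dv\dot s)+\frac N2\kappa U_5$. Inserting \eqref{three} and using $\dv\nabla^2\rho=\nabla\Delta\rho+(N-1)\nabla\rho$, we find
\[
 0\approx E_4\approx-\tfrac16\nabla\big(\Delta\rho+(6-N)\rho\big).
\]
Thus $\Delta(\Delta+6-N)\rho\approx0$. The function $\rho$ is odd. On odd functions, the lowest eigenvalue of $-\Delta$ is $N$, and the others are at least $3(N+2)$. If $N\ne3$, the operator $\Delta(\Delta+6-N)$ is therefore bijective on smooth odd functions, and $\rho\approx0$ by duality. Then $j\approx0$ by \eqref{three}.

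\smallskip
\noindent\textbf{4. The exceptional dimension.} Let $N=3$, so that $\kappa=4$, and write $[w]=\int_SVw$. The odd kernel of the operator is spanned by the $V_\alpha$, so it remains to show that $[\rho]\approx0$. Put $\bar b=\int_Sb(Z)$. Using \eqref{moments} and $U_1=\Lambda+\psi-\frac32u$, we obtain
\begin{align*}
 [E_1]&=[\rho]+4[\psi]-6[u],\\
 \textstyle\int_SE_2(Z)&=[\rho]+2[\psi]-12\bar b,\\
 \textstyle\int_SE_5(Z)&=-2[\rho]+8\bar b-12[u].
\end{align*}
The combination with coefficients $3,-1,-\frac32$ gives $[\rho]\approx-2[\psi]$. The trace of the last relation in \eqref{three} gives $4[\dot\psi]\approx2[\rho]$. Hence
\[
 \frac d{dt}\big(e^t[\psi]\big)=o(e^{(1-\mu)t}).
\]
In this dimension $\mu\ge\tau>1$, so $e^t[\psi]\to0$ and we can integrate from infinity. This gives $[\psi]\approx0$, and so $[\rho]\approx0$.
\end{proof}

\section{Properties of the Flux Integrals under Changes of Coordinates}

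In this section $\{x\}$ is AF of order $\tau$ and class $C^\infty$. We write $g=\delta+e+k$, with $e$ even and $k=g^{odd}$, and put
\[
 \gamma_0=\sup\{a:\ k=O(|x|^{-a})\}\in[\tau,\infty].
\]
Condition \eqref{RT*} says that $\gamma_0\ge n/2$.

\begin{lemma}\label{Interp}
Let $w(t)$, $t\ge t_0$, be a family of tensor fields on $S$ that is bounded together with each of its derivatives in $(t,\theta)$. Let $\mu>0$, and suppose that $e^{\mu t}\int_S\langle w(t),\varphi\rangle$ is bounded for every smooth $\varphi$. Then $w$ and all its derivatives are $O(e^{-at})$ for every $a<\mu$.
\end{lemma}

\begin{proof}
By the Banach--Steinhaus theorem in the Fr\'echet space of smooth $\varphi$, there is an $l$ with $\|w(t)\|_{H^{-l}}\le Ce^{-\mu t}$. Interpolating with the bound in $H^L$ for $L$ large, and using the Sobolev inequality, we get $\sup_S|w(t)|=O(e^{-at})$ for every $a<\mu$. Now apply $\|w\|_{C^i}\le C\|w\|_{C^0}^{1-i/L}\|w\|_{C^L}^{i/L}$ on $[t,t+1]\times S$, again with $L$ large.
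\end{proof}

In particular,
\begin{equation}\label{order}
 k=O_\infty(|x|^{-a})\ \text{ for all }a<\gamma_0,\qquad\text{and}\qquad (P_\gamma)\text{ implies }\gamma_0\ge\gamma .
\end{equation}

\begin{lemma}\label{Expand}
Let $\Phi\in\{\cI,\cU,\cD\}$ and $a<\gamma_0$. Let $F=\mathrm{id}+\xi$ define a compatible chart of order $\tau$. Then $(F^*g)^{odd}=F^*k$, and
\begin{align}
 \Phi(g_r)&=\Phi'(k_r)+\Phi''(e_r,k_r)+O(r^{-2\tau-a}),\label{exp1}\\
 \Phi\big((F^*g)_r\big)-\Phi(g_r)&=B_\Phi(\xi_r,k_r)+O(r^{-2\tau-a}).\label{exp2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{equiv} with $A=-I$, the expression $\Phi(\delta+e_r+k_r)$ is odd in $k_r$. By Lemma \ref{Basic}(1), it therefore equals $D\Phi_{\delta+e_r}(k_r)+O(\|k_r\|_{C^1}^3)$. Expanding in $e_r$ gives \eqref{exp1}.

Since $F$ commutes with $\iota$, the even and odd parts of $F^*g-\delta$ are $\tilde e=F^*(\delta+e)-\delta$ and $\tilde k=F^*k$. By Taylor's theorem and \eqref{order}, in $C^1(\Omega)$,
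\begin{equation}\label{pull}
 \tilde e_r=e_r+L_{\xi_r}\delta+O(r^{-2\tau}),\qquad \tilde k_r=k_r+L_{\xi_r}k_r+O(r^{-2\tau-a}),
\end{equation}
and $L_{\xi_r}k_r=O(r^{-\tau-a})$. Apply \eqref{exp1} to $F^*g$ and to $g$, and subtract.
\end{proof}

The error in \eqref{exp2} improves with the decay of $k$. This allows us to pass from the linear theorem to the nonlinear integrals at every order $\tau$.

\begin{prop}\label{Necessity}
Let $\gamma\ge\tau$. Suppose that $\Phi((F^*g)_r)-\Phi(g_r)=o(r^{-\tau-\gamma})$ for every compatible chart of order $\tau$.
\begin{enumerate}
\item If $\Phi=\cU$ or $\Phi=\cD$, then $(P_\gamma)$ holds, and so $\gamma_0\ge\gamma$.
\item If $\Phi=\cI$, $n=3$, $\gamma<2$ and $\{x\}$ is harmonic, then $\gamma_0\ge\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu=\min\{\gamma,\gamma_0+\tau/2\}\ge\tau$, and choose $a<\gamma_0$ with $a+\tau>\mu$. By \eqref{exp2}, the hypothesis of Theorem \ref{Nondeg} holds with this $\mu$.

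(1) The theorem gives $(P_\mu)$, so $\gamma_0\ge\mu$ by \eqref{order}. This forces $\mu=\gamma$.

(2) Suppose that $\gamma_0<\gamma$, and fix $\mu'$ with $\gamma_0<\mu'<\mu$. By Theorem \ref{Nondeg} and Lemma \ref{Interp}, $\rho$, $j$ and all their derivatives decay in $t$ at every exponential rate below $\mu$. For $n=3$, the linearized Bianchi identity reads
\[
 \tr T=\dot\rho+\dv j,\qquad \dv T=-\partial_tj-j .
\]
On $S^2$, the trace-free part $\mathring T$ satisfies the Bochner identity
\[
 \int_S|\nabla\mathring T|^2+2|\mathring T|^2=2\int_S|\dv\mathring T|^2 .
\]
So $\|T\|_{L^2(S)}$ also decays at every rate below $\mu$, and Lemma \ref{Interp} makes this pointwise. Hence $G'(k)$ and the linearized Ricci tensor $Ric'(k)$ are $O(|x|^{-2-\mu'})$.

Both $g$ and $\iota^*g$ satisfy the gauge condition $g^{ij}(g_{il,j}-\frac12g_{ij,l})=0$. Subtracting the two equations and using $\mu'<\gamma_0+\tau$, we get
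\[
 \eta_l:=k_{il,i}-\tfrac12k_{ii,l}=O_1(|x|^{-1-\mu'}).
\]
Therefore $k_{ij,ll}=\eta_{i,j}+\eta_{j,i}-2Ric'(k)_{ij}=O(|x|^{-2-\mu'})$. After multiplication by a radial cut-off function, $k_{ij}$ is a smooth odd function on $\R^3$ that tends to zero. It is thus the Newtonian potential of its Laplacian, which is odd. So
\[
 |k_{ij}(x)|\le C\int_{\R^3}\Big|\frac1{|x-y|}-\frac1{|x+y|}\Big|\,|y|^{-2-\mu'}dy=C'|x|^{-\mu'}.
\]
The equality follows by scaling. The integral converges because $0<\mu'<2$ and the kernel is $O(|y|)$ at $y=0$. This contradicts $\mu'>\gamma_0$.
\end{proof}

\begin{cor}\label{Bounded}
Condition \eqref{RT*} holds if $C_I(r)-C_{CS}(r)$ is bounded in every compatible chart, or if $C_{CS}(r)$ is. If $n=3$ and $\{x\}$ is harmonic, it also holds if $C_I(r)$ is bounded in every compatible chart.
\end{cor}

\begin{proof}
Given $\gamma\in(\frac{n-2}2,\frac n2)$, choose $\tau'>\frac{n-2}2$ with $\tau'\le\min\{\tau,\gamma\}$ and $\tau'+\gamma<n-1$. By \eqref{scale}, the corresponding functional is $O(r^{1-n})=o(r^{-\tau'-\gamma})$ in every compatible chart. Apply Proposition \ref{Necessity} with $\tau'$ in place of $\tau$.
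\end{proof}

\section{The Corvino--Schoen Center of Mass}

Let $\cG$ be as in Theorem \ref{T3}. For $q\in\R^n$, the Haar average of $A^{-1}q$ over $\cG$ is a fixed vector, so it is zero. Therefore
\begin{equation}\label{avg}
 |q|\le\sup_{A\in\cG}|q-A^{-1}q| .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T3}(1) and (2)]
By \eqref{avg}, \eqref{equiv} and $\cD'=0$,
\[
 |\cD(g_r)|\le\sup_{A\in\cG}|\cD(g_r)-\cD(A^*g_r)|\le C\|h_r\|_{C^1}\sup_{A\in\cG}\|g_r-A^*g_r\|_{C^1}.
\]
The right side is $O(r^{-\tau-\gamma})$, and (1) follows from \eqref{scale}.

For an affine function $w$ on $\R^n$, define a vector field $\mathbb U(w)$ by
\[
 \mathbb U(w)^j=w(h_{ij,i}-h_{ii,j})-h_{ij}w_{,i}+h_{ii}w_{,j}.
\]
Its Euclidean divergence is
\begin{equation}\label{divU}
 \partial_j\mathbb U(w)^j=wR'(h),\qquad R'(h)=h_{ij,ij}-h_{ii,jj}.
\end{equation}
Let $\Psi(g)=\int_S\theta\,\big(R_g\sqrt{\det g}-R'(h)\big)$. This map is smooth near $\delta$ in $C^2(\Omega)$, satisfies \eqref{equiv}, and has $\Psi'=0$. The argument above gives $\Psi(g_r)=O(r^{-\tau-\gamma})$. By \eqref{divU},
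\[
 \frac d{dr}\big(\mathcal M(r)-c_nm\,C_{CS}(r)\big)=r^{n-2}\Psi(g_r)=O(r^{n-2-\tau-\gamma}).
\]
This is integrable, which proves (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(1) Necessity follows from \eqref{scale} and Proposition \ref{Necessity}(1). Conversely, assume $(P_\gamma)$. By \eqref{order} we may choose $a<\gamma_0$ with $a+\tau>\gamma$. Since $\cD'=0$, formula \eqref{exp1} gives
\[
 r^{\tau+\gamma}\cD(g_r)=\cD''(r^\tau e_r,r^\gamma k_r)+o(1).
\]
By Lemma \ref{Basic}(3), the first term on the right pairs $\mathcal P(r^\tau e_r)|_S$ with distributions that tend to zero. The family $\mathcal P(r^\tau e_r)|_S$ is bounded in $C^\infty(S)$, hence precompact. By the Banach--Steinhaus theorem, the distributions converge uniformly on it. So $\cD(g_r)=o(r^{-\tau-\gamma})$.

In a compatible chart of order $\tau$, formula \eqref{pull} gives $\|\tilde k_r-k_r\|_{C^1}=O(r^{-\tau-a})=o(r^{-\gamma})$. Thus $(P_\gamma)$ holds in that chart too, and the same conclusion follows.

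(2) If \eqref{RT*} fails, apply Corollary \ref{Bounded}. Suppose that it holds, and consider a compatible chart of order $\tau'$. Choose $\gamma<n/2$ with $\tau'+\gamma>n-1$. By \eqref{order}, $(F^*g)^{odd}=F^*k=O_\infty(|y|^{-\gamma})$. So Theorem \ref{T3}(1) applies with $\cG=\{\pm I\}$.
\end{proof}

\begin{Remark}
If $\frac{n-1}3<\tau\le\frac{n-1}2$, the necessity of $(P_{n-1-\tau})$ already holds for charts of class $C^2$. The lower bound is automatic for $n\ge4$. Indeed, since $\cD'=0$, the proof of \eqref{exp2} for $\Phi=\cD$ and $a=\tau$ uses only $h=O_2(|x|^{-\tau})$. The error is then $o(r^{1-n})$, and Theorem \ref{Nondeg} applies directly.
\end{Remark}

\section{The Huisken--Yau Center of Mass}

As in \cite{Ye,H1,EK}, we locate a leaf by projecting the mean curvature equation onto the first spherical harmonics. To control the nonlinear terms, we compare the leaf with its images under $\cG$.

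Let $h\in C^2(\Omega)$ and $v\in C^2(S)$ be small, and write $\|h\|=\|h\|_{C^2(\Omega)}$. Let $H(h,v)$ be the mean curvature of the graph $\{(1+v(\theta))\theta\}$ in the metric $\delta+h$, as a function on $S$. We call $(h,v)$ \emph{balanced} if $H(h,v)=N$ and the graph has Euclidean barycenter $0$.

\begin{lemma}\label{Balanced}
There are $\varepsilon,C>0$ such that any two balanced pairs $(h,v)$ and $(\tilde h,\tilde v)$ with $C^2$ norms at most $\varepsilon$ satisfy
\[
 |\cU(h)-\cU(\tilde h)|\le C\big(\|h\|+\|\tilde h\|\big)\|h-\tilde h\| .
\]
\end{lemma}

\begin{proof}
Define $Q$ by $H(h,v)=N-(\Delta+N)v+\Lambda(h)+Q(h,v)$, and put $|v|_2=|v|+|\nabla v|+|\nabla^2v|$. We claim that, pointwise on $S$,
\begin{equation}\label{Q}
 |Q(h,v)-Q(\tilde h,\tilde v)|\le C\big(\|h\|+\|\tilde h\|+|v|_2+|\tilde v|_2\big)\big(\|h-\tilde h\|+|v-\tilde v|_2\big).
\end{equation}
Let $J_vh$ be the $1$-jet of $h$ at $(1+v)\theta$. Then $H$ is a smooth function of $\theta$, the $2$-jet of $v$, and $J_vh$. So $Q$ is the sum of the quadratic Taylor remainder of this function and a linear function of $J_vh-J_0h$. These two terms satisfy \eqref{Q}, because
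\begin{align*}
 |J_vh-J_{\tilde v}\tilde h|&\le C\|h-\tilde h\|+C\|\tilde h\|\,|v-\tilde v|,\\
 |(J_vh-J_0h)-(J_{\tilde v}\tilde h-J_0\tilde h)|&\le C|v|\,\|h-\tilde h\|+C\|\tilde h\|\,|v-\tilde v| .
\end{align*}

The barycenter condition is $\int_S\theta\,(1+v)^N\sqrt{(1+v)^2+|\nabla v|^2}=0$, and its linear part is $n\int_S\theta v$. So $w=v-\tilde v$ satisfies $|\int_S\theta w|\le C\varepsilon\|w\|_{H^1}$. The kernel of $\Delta+N$ is spanned by the $\theta^\alpha$. Subtracting the two mean curvature equations and using \eqref{Q}, we get
\[
 \|w\|_{H^2}\le C\|(\Delta+N)w\|_{L^2}+C\Big|\int_S\theta w\Big|\le C\|h-\tilde h\|+C\varepsilon\|w\|_{H^2}.
\]
For small $\varepsilon$ this gives $\|w\|_{H^2}\le C\|h-\tilde h\|$. Comparison with the balanced pair $(0,0)$ gives $\|v\|_{H^2}\le C\|h\|$ and $\|\tilde v\|_{H^2}\le C\|\tilde h\|$.

Finally, multiply $H(h,v)=N$ by $\theta$ and integrate. By Lemma \ref{Basic}(2), $\cU(h)=2\int_S\theta\,Q(h,v)$, and likewise for $(\tilde h,\tilde v)$. The lemma follows from \eqref{Q} and the Cauchy--Schwarz inequality.
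\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}(3)]
Let $p=C_{HY}(r)$. By \eqref{CMC}, $p=o(r)$, and $r^{-1}(\Sigma_r-p)$ is the graph of a function $v$ with $\|v\|_{C^2}\to0$. Put $\hat h_{ij}(x)=h_{ij}(p+rx)$. The pair $(\hat h,v)$ is balanced, and so is $(A^*\hat h,v\circ A)$ for every $A\in\cG$. Since $h=O_3(|x|^{-\tau})$, we have $\|\hat h\|\le Cr^{-\tau}$ and $\|\hat h-h_r\|\le C|p|r^{-1-\tau}$. Hence
\[
 \|A^*\hat h-\hat h\|\le C\big(r^{-\gamma}+|p|r^{-1-\tau}\big).
\]
Lemma \ref{Balanced}, \eqref{equiv} and \eqref{avg} now give
\begin{equation}\label{small}
 r^{n-1}|\cU(\hat h)|\le Cr^{n-1-\tau-\gamma}+Cr^{n-2-2\tau}|p| .
\end{equation}

The number $r^{n-1}\cU^\alpha(\hat h)$ is the flux of $\mathbb U(x^\alpha-p^\alpha)$ through $\{|x-p|=r\}$. The flux of the same field through $\{|x|=r\}$ is $c_n\big(mC^\alpha_{CS}(r)-m(r)p^\alpha\big)$. The symmetric difference of the two balls has volume $O(r^{n-1}|p|)$. On it, the divergence \eqref{divU} is $o(r^{1-n})$, because $R'(h)=R_g+O(r^{-2-2\tau})=o(r^{-n})$. So the two fluxes differ by $o(1)|p|$. Using \eqref{small}, $2\tau>n-2$ and $m(r)\to m\ne0$, we obtain
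\[
 |C_{CS}(r)-p|\le Cr^{n-1-\tau-\gamma}+o(1)|p| .
\]
By the triangle inequality and absorption, $|p|$ may be replaced by $|C_{CS}(r)|$ on the right.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Assume (a), and consider a compatible chart of order $\tau'$. Choose $\gamma<n/2$ with $\tau'+\gamma>n-1$. By \eqref{order}, Theorem \ref{T3} applies in both charts with $\cG=\{\pm I\}$. Note that \eqref{CMC} holds in both, since $r^{-1}F(r\,\cdot)\to\mathrm{id}$ smoothly on $\Omega$. By part (2) of that theorem, $C_{CS}$ exists in the chart $\{x\}$. The functional $\cU$ is linear and vanishes on even tensors. So the change of chart alters $C_{CS}(r)$ by
\[
 \frac{r^{n-1}}{c_nm}\,\cU\big((F^*k-k)_r\big)=O(r^{n-1-\tau'-\gamma})\to0 .
\]
Parts (1) and (3), applied in the new chart, complete the proof of (b).

Clearly (b) implies (c) and (d). Assume (c), or assume (d) with $n=3$ and $\{x\}$ harmonic. Then \eqref{RT*} holds by Corollary \ref{Bounded}. By \eqref{order} and Theorem \ref{T3}(1) and (2), $\mathcal M(r)$ converges. This is (a).
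\end{proof}

We finish by showing that the inequality $\tau+\gamma>n-1$ in Theorem \ref{T3} cannot be relaxed, even if all three centers exist. The example uses a change of coordinates, in the spirit of \cite{DS}, and an interaction between an even and an odd term, as in \cite{CN,CHWY}.

\begin{prop}\label{Example}
Let $\frac{n-2}2<\tau\le n-2$, $\gamma\ge\tau$ and $a\in\R$. The Schwarzschild end of mass $m>0$ has an AF chart of order $\tau$ and class $C^\infty$ in which $g^{odd}=O_\infty(|x|^{-\gamma})$ and
\[
 C_I(r)=C_{HY}(r)=0,\qquad C^n_{CS}(r)=a\,(c+o(1))\,r^{n-1-\tau-\gamma}.
\]
Here $c>0$ does not depend on $a$.
\end{prop}

\begin{proof}
The metric is $\phi\,\delta$, where $\phi=(1+\frac m2|x|^{2-n})^{4/(n-2)}$. Let $V=\theta^n$, $w_1=|x|^{-\tau}$, $w_2=|x|^{-\gamma}V$ and $w=w_1+aw_2$. Let $W$ rotate each point $x$ in the $(x^1,x^2)$-plane by the angle $w(x)$. Since $w$ is invariant under these rotations, $W$ is a diffeomorphism that preserves each centered sphere and its measure $d\sigma_0$. With $\lambda=x^1dx^2-x^2dx^1$ and $\chi=(\theta^1)^2+(\theta^2)^2$,
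\[
 g=W^*(\phi\,\delta)=\phi\,\big(\delta+\lambda\otimes dw+dw\otimes\lambda+|x|^2\chi\,dw\otimes dw\big).
\]
This formula gives the stated decay of $h$ and $g^{odd}$.

The leaves $\Sigma_r$ are centered spheres, so $C_{HY}(r)=0$. For $\phi\,\delta$, the expression $G(\cdot,\nu_g)\,d\sigma_g$ on a centered sphere is a constant multiple of $dt(\cdot)\,d\sigma_0$. This property is preserved by $W$. Since $dt(Y_{(\alpha)})=-x^\alpha$, we get $C_I(r)=0$.

The reflection $x^1\mapsto-x^1$ reverses $\lambda$ and preserves $w$ and $x^n$. So the terms containing $\lambda$ do not contribute to $\cU^n$. Even terms do not contribute either. What remains is $a\phi|x|^2\chi(dw_1\otimes dw_2+dw_2\otimes dw_1)$, with components
\[
 u=2\tau\gamma a\phi\,r^{-\tau-\gamma}\chi V,\qquad b=-\tau a\phi\,r^{-\tau-\gamma}\chi\nabla V,\qquad s=0 .
\]
By Lemma \ref{Basic}(2),
\[
 \cU^n(g_r)=\int_S\big(NuV-2b(Z)\big)=2\tau a\phi\,r^{-\tau-\gamma}\int_S\chi\big(N\gamma V^2+|Z|^2\big).
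\]
The last integral is positive, and \eqref{scale} completes the proof.
\end{proof}

The other components of $C_{CS}(r)$ vanish by the symmetries of $g$. So for $\tau+\gamma=n-1$ and $a\ne0$, all three centers exist and $C_{CS}\ne C_I=C_{HY}$. For $\tau+\gamma<n-1$ and $a\neq0$, $C_{CS}$ diverges while the other two exist.

\begin{Remark}
Take $n=3$, $\tau=1$, $1<\gamma<\frac32$ and $a\ne0$ in this example. Then \eqref{RT*} fails. On the other hand, $W$ differs from an odd map by $O_\infty(|x|^{1-\gamma})$, and the Einstein tensor of $\phi\,\delta$ is even and $O_\infty(|x|^{-3})$. So in every compatible chart the odd part of $\sqrt{\det g}\,G^i_j$ is $O(r^{-3-\gamma})$, and $C_I(r)=O(r^{1-\gamma})\to0$. Thus (d) does not imply (a) in Theorem \ref{T2} without the gauge condition.
\end{Remark}

\end{document}
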